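\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BD}{\cB_{\alpha}(\{n_k\})}
\newcommand{\BT}{\cB_{\theta}(\{n_k\})}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the simplicity criterion for the
Bunce--Deddens algebras of an automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solel attached a generalized Bunce--Deddens algebra $\BD$ to an
automorphism $\alpha$ of a unital C*-algebra $A$, and showed that it
is simple exactly when $A$ is $\alpha^{n_k}$-simple for all $k$. We
give a short elementary proof by writing the elements of $\BD$ as
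infinite matrices over $A$ and examining a single entry. The same
matrices yield, independently, his crossed product presentation. We
also recover his classification for irrational rotations.

\textbf{2020 Subject Classification} Primary: 46L05.
Secondary: 46L40, 46L55, 46L35.

\textbf{Key words:} Bunce--Deddens algebras, simplicity, band
matrices, crossed products.
\end{abstract}

\section{Introduction}

Our aim is to give a direct proof of Solel's simplicity theorem
\cite[Theorem 3.5]{So} for the limit algebras associated with an
automorphism.

The classical Bunce--Deddens algebras \cite{BD} come from periodic
weighted shifts, and are direct limits of the algebras
$M_{n_k}(C(\mathbb{T}))$. Solel replaced the shifts by weighted
creation operators on the Fock module of a pair $(A,\alpha)$. This led
him to a direct limit $\BD$ of the algebras
$M_{n_k}(A\times_{\alpha^{n_k}}\Z)$. He proved that it is simple if
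and only if no $\alpha^{n_k}$ has a nontrivial closed invariant ideal.
Related algebras for directed graphs are studied in \cite{KS,RRS}.

His proof of sufficiency has three steps. The first identifies $\BD$
with a crossed product $C(X,A)\times_\sigma\Z$ over an odometer $X$.
The second shows that $C(X,A)$ is $\sigma$-simple. The third describes
the irreducible representations of $C(X,A)$, finds the Connes spectrum
of $\sigma$ by a theorem of Olesen and Pedersen, and applies
\cite[Theorem 8.11.12]{Ped}. Other general results can replace the
third step. One is the theorem of Archbold and Spielberg \cite{AS},
which is used in this way for simple $A$ in
\cite[Proposition 1.6]{ABP}. Another is averaging over Rokhlin towers
\cite[Section 2]{PP}. These routes still need the first two steps.

The proof given here stays inside the direct limit. We view its
elements as $\Z\times\Z$ matrices over $A$, so that the connecting
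maps become inclusions. The entries of a nonzero ideal, at a suitable
finite stage, form a nonzero invariant ideal of $A$. Hence the ideal
contains a matrix with $1$ in position $(0,0)$, and compressing that
matrix to a sparse arithmetic progression finishes the proof. There is
no use of the odometer, the ideals of $C(X,A)$, spectra, conditional
expectations or averaging. The only fact needed about crossed products
is that the regular representation is faithful, and $A$ need not be
separable.

The devices involved are classical. For $A=\mathbb{C}$ the
representation on $\ell^2(\Z)$ is well known (see \cite{KMP}), and our
Lemma~\ref{model} is related to Green's imprimitivity theorem
\cite{Gr} for $n\Z\subseteq\Z$. Intersecting an ideal with a finite
stage is the usual first move for a direct limit, as in
\cite[Section V.3]{Da}. Removing off-diagonal terms by a compression
is familiar from \cite{Po,El}. Our contribution is to combine these so
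that one entry and one projection suffice.

Section~\ref{prel} contains the definition and the matrix picture. In
Section~\ref{structure} we prove the simplicity criterion
(Theorem~\ref{simple}). Its complete proof consists of
Lemma~\ref{model} and the argument following the theorem. We then read
off the crossed product presentation from the same picture
(Theorem~\ref{crossed}). Section~\ref{example} treats irrational
rotations, and is the only place where K-theory is quoted.

\section{Preliminaries}\label{prel}

Throughout, $A$ is a nonzero unital C*-algebra, $\alpha$ is an
automorphism of $A$, and $n_1<n_2<\cdots$ are positive integers with
$n_k|n_{k+1}$. We call $A$ \emph{$\alpha^n$-simple} if $0$ and $A$ are
its only closed ideals $J$ with $\alpha^n(J)=J$. (Asking only for
$\alpha^n(J)\subseteq J$ gives the same notion: replace $J$ by the
closure of $\bigcup_{l\geq0}\alpha^{-ln}(J)$.)

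Let $u_n$ be the canonical unitary of $A\times_{\alpha^n}\Z$, so that
$u_nau_n^*=\alpha^n(a)$. Put $\cB(n)=M_n(A\times_{\alpha^n}\Z)$, with
matrix units $e_{i,j}$, $0\leq i,j<n$. By definition
\cite[Definition 2.9]{So},
\[
\BD=\varinjlim\,(\cB(n_k),\gamma_{n_k,n_{k+1}}),
\]
where, for $m=rn$, the *-homomorphism $\gamma_{n,m}:\cB(n)\to\cB(m)$
is given on generators by
\begin{equation}\label{gamma}
\begin{gathered}
ae_{0,0}\mapsto\sum_{l=0}^{r-1}\alpha^{ln}(a)e_{ln,ln},\qquad
e_{i,j}\mapsto\sum_{l=0}^{r-1}e_{i+ln,j+ln},\\
u_ne_{0,0}\mapsto\sum_{l=0}^{r-2}e_{ln,(l+1)n}+u_me_{m-n,0}.
\end{gathered}
\end{equation}
The lemma below also proves that these homomorphisms exist.

Represent $A$ faithfully and unitally on a Hilbert space $H$. For an
operator $x$ on $\ell^2(\Z,H)$ we write $x(s,t)$, $s,t\in\Z$, for its
matrix entries. The corresponding matrix units are denoted by
$\eps_{s,t}$.

\begin{definition}
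An operator $x$ on $\ell^2(\Z,H)$ is \emph{$n$-periodic} if its entries
lie in $A$ and
\[
x(s+n,t+n)=\alpha^n(x(s,t)),\qquad s,t\in\Z .
\]
It is a \emph{band matrix} if $x(s,t)=0$ whenever $|s-t|$ is large
enough. We write $\cP_n$ for the norm closure of the set of
$n$-periodic band matrices.
\end{definition}

Every element of $\cP_n$ is $n$-periodic, and $\cP_n\subseteq\cP_m$
when $n|m$.

\begin{lemma}\label{model}
There are *-isomorphisms $\rho_n:\cB(n)\to\cP_n$ that carry each
$\gamma_{n,m}$ to the inclusion $\cP_n\subseteq\cP_m$.
\end{lemma}

\begin{proof}
The regular representation
$au_n^d\mapsto\sum_{l\in\Z}\alpha^{ln}(a)\eps_{l,l+d}$ of
$A\times_{\alpha^n}\Z$ is faithful \cite[Section 7.7]{Ped}. Applied
entrywise, it represents $\cB(n)$ faithfully on the sum of $n$ copies
of $\ell^2(\Z,H)$. Give the $l$-th coordinate of the $i$-th copy the
label $i+ln$. The representation then acts on $\ell^2(\Z,H)$ by
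\[
\rho_n(au_n^de_{i,j})=\sum_{l\in\Z}\alpha^{ln}(a)\,
\eps_{i+ln,\,j+dn+ln}.
\]
An $n$-periodic matrix is determined by its rows $0,\ldots,n-1$, and
the one displayed has in these rows the single entry $a$, in position
$(i,j+dn)$. Such matrices span the $n$-periodic band matrices, so the
range of $\rho_n$ is $\cP_n$.

For $m=rn$ we compute $\rho_m^{-1}\rho_n$ by reading off rows
$0,\ldots,m-1$ instead. There, for $0\leq l<r$, the matrix
$\rho_n(ae_{0,0})$ has $\alpha^{ln}(a)$ at $(ln,ln)$, the matrix
$\rho_n(e_{i,j})$ has $1$ at $(i+ln,j+ln)$, and $\rho_n(u_ne_{0,0})$
has $1$ at $(ln,(l+1)n)$. The last of these positions is $(m-n,m)$,
and it contributes $u_me_{m-n,0}$. This is exactly (\ref{gamma}).
\end{proof}

From now on we identify $\BD$ with $\overline{\bigcup_k\cP_{n_k}}$. We
shall use the operators
\[
\pi(a)=\sum_{s\in\Z}\alpha^s(a)\eps_{s,s}\quad(a\in A),\qquad
U=\sum_{s\in\Z}\eps_{s,s+1},\qquad
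p_n=\sum_{s\in n\Z}\eps_{s,s}.
\]
All three belong to $\cP_n$, the shift $U$ is unitary, and
\begin{equation}\label{shift}
(U^sxU^{-t})(0,0)=x(s,t),\qquad \sum_{s=0}^{n-1}U^{-s}p_nU^s=1 .
\end{equation}

\section{The structure of $\BD$}\label{structure}

\begin{theorem}[{\cite[Theorem 3.5]{So}}]\label{simple}
The algebra $\BD$ is simple if and only if $A$ is
$\alpha^{n_k}$-simple for all $k\geq1$.
\end{theorem}

\begin{proof}
Suppose first that $J\neq0,A$ is a closed ideal with $\alpha^n(J)=J$
for some $n=n_k$. The elements of $\BD$ with all their entries in $J$
form a closed subspace. It is stable under left and right
multiplication by the band matrices in $\BD$, which are dense, so it
is an ideal. It contains $\pi(a)p_n$ for every $a\in J$, and it does
not contain $1$. Thus $\BD$ is not simple.

Conversely, assume that $A$ is $\alpha^{n_k}$-simple for all $k$, and
let $I\neq0$ be a closed ideal of $\BD$. Then $I\cap\cP_n\neq0$ for
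some $n=n_k$. Otherwise the quotient map would be isometric on every
$\cP_{n_k}$, and hence on $\BD$. Set
\[
J=\{x(0,0):x\in I\cap\cP_n\}.
\]
Multiplying by $\pi(A)$ shows that $J$ is a two-sided ideal of $A$. By
(\ref{shift}), it contains every entry of every $x\in I\cap\cP_n$,
including $x(\pm n,\pm n)=\alpha^{\pm n}(x(0,0))$. So $J\neq0$ and
$\alpha^n(J)=J$. By hypothesis $J$ is dense in $A$. It therefore
contains an invertible element, and $J=A$.

Choose $x\in I\cap\cP_n$ with $x(0,0)=1$, and an $n$-periodic band
matrix $y$ with $\|x-y\|<1/2$. Take $m=n_j\geq n$ so large that
$y(s,t)=0$ for $|s-t|\geq m$. Then $p_myp_m$ is diagonal, with entries
$\alpha^s(y(0,0))$ for $s\in m\Z$. Hence
\[
\|p_mxp_m-p_m\|\leq\|x-y\|+\|y(0,0)-1\|<1 .
\]
The image of $p_m$ modulo $I$ is thus a projection of norm less than
$1$, which means that $p_m\in I$. By (\ref{shift}), $1\in I$.
\end{proof}

We turn to the crossed product presentation. Let $X$ be the compact
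group $\varprojlim\Z/n_k\Z$, which contains $\Z$ as a dense subgroup,
and define
\[
\sigma(f)(\xi)=\alpha(f(\xi-1)),\qquad f\in C(X,A),\ \xi\in X .
\]
When $n_1=1$, the expansion $\xi=\sum_k\xi_kn_k$ with
$0\leq\xi_k<n_{k+1}/n_k$ identifies $\xi\mapsto\xi+1$ with the
odometer used in \cite{So}.

\begin{theorem}[{\cite[Theorem 3.4]{So}}]\label{crossed}
$\BD\cong C(X,A)\times_\sigma\Z$.
\end{theorem}

\begin{proof}
Extend $\pi$ from the constant functions to $C(X,A)$ by
\[
\pi(f)=\sum_{s\in\Z}\alpha^s(f(-s))\,\eps_{s,s}.
\]
This representation is faithful because $\Z$ is dense in $X$. Since
$U\pi(f)U^*=\pi(\sigma(f))$, we obtain a representation
$\Pi=\pi\times U$ of the crossed product.

The functions that factor through $\Z/n_k\Z$ are mapped by $\pi$ onto
the $n_k$-periodic diagonal matrices. As $k$ varies, these functions
are dense in $C(X,A)$. The finite sums $\sum_jd_jU^j$, with $d_j$
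diagonal and $n_k$-periodic, are precisely the $n_k$-periodic band
matrices. So the range of $\Pi$ is $\BD$.

Injectivity follows in the standard way from the faithful conditional
expectation $E$ of the crossed product onto $C(X,A)$. The main
diagonal of $\Pi(z)$ is $\pi(E(z))$, first for finite sums and then,
by continuity, for all $z$. If $\Pi(z)=0$, then $E(z^*z)=0$, and so
$z=0$.
\end{proof}

\section{Example: $\BT$}\label{example}

Let $A=C(\mathbb{R}/\Z)$ and $\alpha_\theta(f)(t)=f(t-\theta)$, with
$\theta$ irrational. Write $\BT$ for the limit algebra. It is simple
by Theorem~\ref{simple}, because rotation by each $n_k\theta$ is
minimal.

Put $Q=\bigcup_kn_k^{-1}\Z$. Two sequences give the same group $Q$
exactly when every term of each divides a term of the other, that is,
when they have the same supernatural number.

We quote the following result of Rieffel and of Pimsner and Voiculescu
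(see \cite[10.11.6]{Bl}). For irrational $\eta$, the rotation algebra
$A_\eta=A\times_{\alpha_\eta}\Z$ has a unique tracial state, and this
state induces an order isomorphism of $K_0(A_\eta)$ onto
$\Z+\eta\Z\subseteq\mathbb{R}$. We compute and use the resulting
invariant as in \cite[Section 4]{So}. The matrix picture supplies the
isomorphisms.

\begin{theorem}[{\cite[Theorem 4.1]{So}}]\label{K}
The algebra $\BT$ has a unique tracial state, and it induces an order
isomorphism of $K_0(\BT)$ onto $Q+\theta\Z\subseteq\mathbb{R}$.
\end{theorem}

\begin{proof}
Each $\cP_n\cong M_n(A_{n\theta})$ has a unique tracial state, which
identifies its ordered $K_0$ group with $n^{-1}\Z+\theta\Z$. By
uniqueness these states extend one another, so the limit has exactly
one tracial state. The connecting maps on $K_0$ become inclusions of
subgroups of $\mathbb{R}$, and continuity of ordered $K_0$ gives the
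result.
\end{proof}

\begin{corollary}[{\cite[Corollary 4.2]{So}}]
Let $\theta'$, $\{n_k'\}$ and $Q'$ be a second set of such data. Then
$\BT\cong\cB_{\theta'}(\{n_k'\})$ if and only if $Q=Q'$ and
$\theta\equiv\pm\theta'$ modulo $Q$.
\end{corollary}

\begin{proof}
If the algebras are isomorphic, Theorem~\ref{K} gives
$Q+\theta\Z=Q'+\theta'\Z$. Intersecting with $\mathbb{Q}$, we get
$Q=Q'$. Now $\theta$ and $\theta'$ both generate the infinite cyclic
group $(Q+\theta\Z)/Q$, so they agree there up to sign.

For the converse, the reflection $t\mapsto-t$ conjugates
$\alpha_{\theta'}$ to $\alpha_{-\theta'}$, so we may assume that
$\theta-\theta'\in Q=Q'$. Then $\alpha_\theta^n=\alpha_{\theta'}^n$
for all large terms $n$ of either sequence. The algebra $\cP_n$
depends only on $n$ and $\alpha^n$, and every term of each sequence
divides a term of the other. Hence the two limit algebras are the same
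set of operators on $\ell^2(\Z,H)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} R. J. Archbold and J. S. Spielberg, \emph{Topologically
free actions and ideals in discrete C*-dynamical systems}, Proc.
Edinburgh Math. Soc. 37 (1994), 119--124.

\bibitem{ABP} D. Archey, J. Buck and N. C. Phillips, \emph{The
structure of crossed products by automorphisms of $C(X,D)$},
arXiv:2009.12365.

\bibitem{Bl} B. Blackadar, \emph{K-Theory for Operator Algebras}, 2nd
ed., Cambridge University Press, 1998.

\bibitem{BD} J. W. Bunce and J. A. Deddens, \emph{A family of simple
C*-algebras related to weighted shift operators}, J. Funct. Anal. 19
(1975), 13--24.

\bibitem{Da} K. R. Davidson, \emph{C*-Algebras by Example}, Fields
Institute Monographs 6, Amer. Math. Soc., 1996.

\bibitem{El} G. A. Elliott, \emph{Some simple C*-algebras constructed
as crossed products with discrete outer automorphism groups}, Publ.
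Res. Inst. Math. Sci. 16 (1980), 299--311.

\bibitem{Gr} P. Green, \emph{The structure of imprimitivity algebras},
J. Funct. Anal. 36 (1980), 88--104.

\bibitem{KMP} S. Klimek, M. McBride and J. W. Peoples, \emph{Aspects
of noncommutative geometry of Bunce--Deddens algebras},
arXiv:2112.00572.

\bibitem{KS} D. W. Kribs and B. Solel, \emph{A class of limit algebras
associated with directed graphs}, arXiv:math/0411379.

\bibitem{PP} C. Pasnicu and N. C. Phillips, \emph{Crossed products by
spectrally free actions}, arXiv:1308.4921.

\bibitem{Ped} G. K. Pedersen, \emph{C*-Algebras and their Automorphism
Groups}, Academic Press, 1979.

\bibitem{Po} S. C. Power, \emph{Simplicity of C*-algebras of minimal
dynamical systems}, J. London Math. Soc. (2) 18 (1978), 534--538.

\bibitem{RRS} D. Robertson, J. Rout and A. Sims, \emph{KMS states on
generalised Bunce--Deddens algebras and their Toeplitz extensions},
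arXiv:1501.01712.

\bibitem{So} B. Solel, \emph{Limit C*-algebras associated with an
automorphism}, Math. Scand. 95 (2004), 101--123. Statement numbers
refer to arXiv:math/0312089.

\end{thebibliography}

\end{document}
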